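\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\tr}{tr}

\title[Gavrilov's special polynomials]{Gavrilov's special polynomials:\\ tensoriality, optimal dimension and affine maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a manifold with an affine connection, the covariant derivative and the Jacobi bracket generate a family of operations on vector fields. A conjecture of A.~V.~Gavrilov predicts that those which are tensors are special, that is, composed of torsion, curvature and their covariant derivatives. Al-Kaabi, Ebrahimi-Fard, Manchon and Munthe-Kaas proved this for the tensors attached to Lie monomials. We prove it for all these operations and for each individual connection, in any dimension. We then determine when the statement lifts to the free framed Lie algebra. Tensoriality in dimension $m$ forces a multilinear polynomial of degree $n$ to be special if and only if $m\ge n-1$, and there is no identity of degree $n$ if and only if $m\ge n$. The latter replaces Markl's bound $m\ge 2n-1$ by the optimal one. Finally, we drop the hypothesis that the tensor is given by a formula: special polynomials are exactly the vector-valued tensors which commute with all affine maps between manifolds with connection.
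\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a smooth manifold $\cM$ with an affine connection $\nabla$. Its space $\cV$ of vector fields carries the product $X\rhd Y:=\nabla_XY$ and the Jacobi bracket $[X,Y]_J$, and is thus a framed Lie algebra in the sense of A.~V.~Gavrilov \cite{G06,G08}. Neither operation is linear over functions, but some of their combinations are, beginning with the torsion and the curvature. Compositions of these two tensors and of their covariant derivatives are called special polynomials. Gavrilov conjectured that they account for all tensorial, or geometrically special, polynomials \cite[Section 7]{G06}. We follow the account of this problem given by M.~J.~H.~Al-Kaabi, K.~Ebrahimi-Fard, D.~Manchon and H.~Munthe-Kaas \cite[Section 5.4]{AEMM}. Using a post-Lie algebra, they attach two tensors $t_\alpha$ and $R_\alpha$ to each Lie monomial $\alpha$. Their partial answer is that the operad $\cP_{\rm Lie}(\cV)$ generated by these tensors and their derivatives equals the operad $\cS(\cV)$ of special polynomials.

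\medskip

The theory of natural operators has more to say on the question. The classical reduction theorems express natural tensors through torsion, curvature and their derivatives, with traces allowed \cite{Veblen,KMS}. M.~Markl proved that, in dimension at least $2n-1$, the trace-free natural operators which are multilinear in $n$ vector fields are the framed Lie polynomials, and that these satisfy no further relation \cite[Section 7]{Markl}. In the same range, J.~Jany\v ska and M.~Markl described the systems of generators of natural operators, including those of order zero in the vector fields \cite[Theorems A--C]{JM}. For a polynomial which is tensorial for all connections in all dimensions, the conjecture can be extracted from these two papers by discarding the terms with traces, and we do not claim that case as new. Related results in large dimension appear in the study of singular stochastic PDEs, see \cite{Bruned}. For a recent result in a fixed dimension, concerning vector fields on the line without a connection, see \cite{DMS}.

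\medskip

This article goes further in three directions. First, tensoriality for \emph{one} connection, in any dimension, is enough: the polynomial then agrees on that manifold with a special polynomial, which is obtained by a universal projection (Theorem \ref{thm:single}). Second, we find the exact dimensions in which geometry detects the free framed Lie algebra. Nonzero polynomials of degree $n$ are detected from dimension $n$ on, rather than $2n-1$, and non-special ones from dimension $n-1$ on. Both bounds are optimal (Theorem \ref{thm:dimension}). Third, a vector-valued tensor defined on all manifolds with connection is special as soon as it commutes with affine maps (Theorem \ref{thm:affine}). No polynomiality, finite order or continuity with respect to the connection is assumed. This is a curved counterpart of the characterisation of B-series by R.~McLachlan, K.~Modin, H.~Munthe-Kaas and O.~Verdier \cite{MMMV}, which suggested the statement.

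\medskip

Here is the plan. Section \ref{sec:trees} fixes the terminology and explains why some restriction on the tensors is needed in the conjecture (Example \ref{ex:literal}). It then introduces the trees which describe expansions in normal coordinates.

\smallskip

Section \ref{sec:small} shows that these trees remain linearly independent in small dimension (Proposition \ref{prop:models}). This rests on a combinatorial lemma, whose proof is postponed to Appendix \ref{app:proof}.

\smallskip

Section \ref{sec:special} treats special polynomials. It opens with a normal form (Proposition \ref{prop:normal}), which is in substance that of \cite{Markl,JM} and for which we include a short proof. We deduce that $r^2-r-1$ of the tensors $t_\alpha$ and $R_\alpha$ in each degree $r$ generate all special polynomials, without their derivatives (Proposition \ref{prop:lie}). Theorems \ref{thm:single} and \ref{thm:dimension} follow.

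\smallskip

Section \ref{sec:affine} contains the characterisation by affine maps, whose proof needs no invariant theory, and applies it to Gavrilov's double exponential. Two remaining questions are stated in the conclusion.

\section{Framed Lie polynomials and trees}\label{sec:trees}

\subsection{Reminders on special polynomials}

Vector spaces are real, and manifolds are smooth and finite-dimensional. We write $\cR=C^\infty(\cM)$.

\begin{definition}\cite{G06}
A framed Lie algebra is a Lie algebra, with bracket $[.\,,.]_J$, equipped with an arbitrary second bilinear product $\rhd$.
\end{definition}

Let $\cF$ be the corresponding operad. Thus $\cF_n$, $n\ge1$, is the multilinear part of the free framed Lie algebra on $x_1,\ldots,x_n$. Torsion and curvature are the elements
\begin{align*}
t(x,y)&=x\rhd y-y\rhd x-[x,y]_J,\\
R(x,y,z)&=x\rhd(y\rhd z)-y\rhd(x\rhd z)-[x,y]_J\rhd z,
\end{align*}
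and the derivative of $P\in\cF_n$ is the element of $\cF_{n+1}$ given by
\[
\nabla P(y;x_1,\ldots,x_n)=y\rhd P(x_1,\ldots,x_n)-\sum_{i=1}^nP(x_1,\ldots,y\rhd x_i,\ldots,x_n).
\]
It follows from this formula that $\nabla$ obeys the Leibniz rule with respect to operadic composition. On a manifold with connection, $P$ induces a map $P_\cM:\cV^n\to\cV$.

\begin{definition}\cite{G06,AEMM}
The operad $\cS$ of \emph{special polynomials} is the suboperad of $\cF$ generated by the elements $\nabla^kt$ and $\nabla^kR$, $k\ge0$. A multilinear map $\cV^n\to\cV$ is \emph{geometrically special} if it is $\cR$-multilinear.
\end{definition}

We denote by $\cF(\cV)$ and $\cS(\cV)$ the images of $\cF$ and $\cS$ under $P\mapsto P_\cM$, and by $\cP_\cR(\cV)$ the operad of geometrically special maps. Since covariant derivatives of tensors are tensors, we have $\cS(\cV)\subset\cF(\cV)\cap\cP_\cR(\cV)$.

\begin{example}\label{ex:literal}
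The conjecture cannot be read as $\cP_\cR(\cV)=\cS(\cV)$, because $X\mapsto fX$ is not special when the function $f$ is not constant. Invariance under isomorphisms does not suffice either. Consider
\[
\omega(X,Y)=\tr\big(t(X,-)\big)\,Y
\]
on $\RR^2$, for a connection with $t(e_1,e_2)=e_2$. Then $\omega(e_1,e_1)=e_1$, whereas $\cS_2=\RR t$ consists of skew-symmetric operations.
\end{example}

In Gavrilov's setting, polynomials belong to a free framed Lie algebra \cite{G08}. We adopt this restriction in Section \ref{sec:special}, and replace it by an intrinsic one in Section \ref{sec:affine}.

\subsection{Trees}\label{ssec:trees}

Let $E$ be a finite-dimensional vector space. A \emph{datum} on $E$, or on a neighbourhood of $0$ in $E$, is a family $D=(\Gamma,X_1,\ldots,X_p)$, where the $X_i$ are smooth vector fields and $\Gamma_y:E\times E\to E$ is a bilinear map depending smoothly on the point $y$. We regard $\Gamma$ as the Christoffel symbol of a connection, so that
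\begin{equation}\label{eq:chart}
X\rhd Y=Y'X+\Gamma(X,Y),\qquad [X,Y]_J=Y'X-X'Y.
\end{equation}

For $k\ge0$ and $1\le i\le p$, introduce multilinear symbols
\[
\gamma_k(u_1,\ldots,u_k;u_{k+1},u_{k+2}),\qquad \xi_{i,k}(u_1,\ldots,u_k),
\]
both symmetric in $u_1,\ldots,u_k$. We abbreviate $\xi_{i,0}$ to $x_i$. A \emph{tree} is an expression formed with these symbols alone, and its \emph{degree} is the number of symbols $\xi$ in it. There are finitely many trees of degree $n$, and they involve only indices $k\le n-1$. A tree $\tau$ defines a vector field $\tau[D]$, obtained by reading $\gamma_k$ as the $k$-th derivative of $\Gamma$ and $\xi_{i,k}$ as that of $X_i$.

\subsection{Normal coordinates}

A datum is \emph{normal} if $\Gamma_y(y,y)=0$ near $0$, which means that the exponential map at $0$ is the identity near $0$. The derivatives of $\Gamma$ at the origin are then the normal tensors of Veblen \cite{Veblen}. They satisfy
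\begin{equation}\label{eq:normal}
\sum_{\sigma\in S_{k+2}}\gamma_k(u_{\sigma(1)},\ldots,u_{\sigma(k)};u_{\sigma(k+1)},u_{\sigma(k+2)})=0.
\end{equation}

\begin{definition}
Let $\cT_n$ be the span of the trees of degree $n$ in which each label $i\in\{1,\ldots,n\}$ occurs exactly once, modulo relation \eqref{eq:normal} at every vertex $\gamma_k$. If the label $i$ occurs as $\xi_{i,k_i}$, we call $k_i$ its \emph{order}. The orders define a grading $\cT_n=\bigoplus_{\bk\in\mathbb N^n}\cT_n^{\bk}$. We put $\cN_n=\cT_n^{\mathbf 0}$.
\end{definition}

For $r\ge2$, let $N_r\subset\cN_r$ be spanned by the trees with a single symbol $\gamma$. These are the elements
\[
g_{ab}=\gamma_{r-2}(\ldots;x_a,x_b),\qquad a\ne b,
\]
where the dots stand for the other variables. They are subject only to $\sum_{a\neq b}g_{ab}=0$, so that $\dim N_r=r^2-r-1$. By construction, $\cN=(\cN_n)_{n\ge1}$ is the free operad generated by the $S_r$-modules $N_r$.

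Given vector fields $X_1,\ldots,X_n$ on $(\cM,\nabla)$ and a point $x$, the pull-back by $\exp_x$ is a normal datum near $0\in T_x\cM$. Evaluating $Q\in\cT_n$ on this datum at the origin gives a vector
\[
Q_x(X_1,\ldots,X_n)\in T_x\cM .
\]

A \emph{model} of dimension $m$ is a choice of multilinear operations $\gamma_k$, $\xi_{i,k}$ on $\RR^m$, almost all zero, which have the prescribed symmetries and satisfy \eqref{eq:normal}. Every model is the family of derivatives at $0$ of a normal datum, namely
\begin{equation}\label{eq:realize}
\Gamma_y(a,b)=\sum_k\frac{\gamma_k(y,\ldots,y;a,b)}{k!},\qquad X_i(y)=\sum_k\frac{\xi_{i,k}(y,\ldots,y)}{k!}.
\end{equation}
By means of a chart and a cut-off function, it therefore occurs at a point of any given manifold of dimension $m$, for a suitable connection and suitable vector fields.

\section{Independence of trees in small dimension}\label{sec:small}

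The usual way to isolate a tree, familiar from the theory of Butcher series, uses one basis vector for each edge. A binary tree with $m$ leaves then requires dimension $2m-1$. The next lemma shows that one basis vector for each leaf is enough, even in the presence of one unary operation.

Take a set of multilinear operation symbols of arity at least two, and one unary symbol $A$. No symmetry is imposed on them. A \emph{monomial} in $x_1,\ldots,x_m$ is an expression formed with these symbols in which each variable occurs exactly once.

\begin{lemma}\label{lem:colour}
Let $F$ be a nonzero linear combination of monomials in $x_1,\ldots,x_m$. Suppose that either none of them contains $A$, or each of them contains $A$ exactly once. Then the symbols can be realised as multilinear operations on $\RR^m$ in such a way that $F(e_1,\ldots,e_m)\neq0$.
\end{lemma}

\noindent The proof is given in Appendix \ref{app:proof}.

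\begin{proposition}\label{prop:models}
Suppose that $Q\in\cT_n$ vanishes in every model of dimension $m$. If $m\ge n-1$, then $Q\in\cN_n$. If $m\ge n$, then $Q=0$.
\end{proposition}

\begin{proof}
Replacing $\xi_{i,k}$ by $\lambda_i^k\xi_{i,k}$, with arbitrary scalars $\lambda_i$, shows that each graded component of $Q$ vanishes in every model of dimension $m$. Moreover, a model extends to any larger dimension by precomposing its operations with a projection. It therefore suffices to take $0\ne Q\in\cT_n^\bk$ and to find a model in which $Q$ does not vanish, of dimension $n$ if $\bk=\mathbf 0$ and of dimension $n-1$ otherwise.

Introduce symbols $\hat\gamma_k$ and $\hat\xi_i$ without symmetries, of arities $k+2$ and $k_i$. Substitute for $\xi_{i,k_i}$ the average of $\hat\xi_i$ over the permutations of its arguments. Substitute for $\gamma_k$ the average of $\hat\gamma_k$ over the permutations of its first $k$ arguments, minus its average over all permutations. These expressions have the required symmetries and satisfy \eqref{eq:normal}. Hence $Q$ has a well-defined image $\hat Q$, and any realisation of the new symbols yields a model. Erasing the hats sends $\hat Q$ back to $Q$, so $\hat Q\ne0$.

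If $\bk=\mathbf 0$, then $\hat Q$ is a combination of monomials in the $n$ variables $\hat\xi_i=x_i$, and Lemma \ref{lem:colour} applies. Otherwise $n\ge2$, and we may assume $k_n\ge1$. For $i<n$, write $\hat\xi_i=x_i$ if $k_i=0$, and
\[
\hat\xi_i(u_1,\ldots,u_{k_i})=b_i(u_1,\ldots,u_{k_i},x_i)
\]
if $k_i\ge1$, where $b_i$ is a new symbol of arity at least two. Distinct expressions remain distinct, so $\hat Q$ becomes a nonzero combination of monomials in $x_1,\ldots,x_{n-1}$. The only symbol which can be unary is $\hat\xi_n$, and it occurs exactly once in each monomial. Lemma \ref{lem:colour} now gives a model of dimension $n-1$.
\end{proof}

\section{Special polynomials}\label{sec:special}

\subsection{The normal form}

By the Leibniz rule, the derivative of $\tau[D]$ in the direction $\tau'[D]$ is given by a sum of trees: one raises the index $k$ at a vertex of $\tau$, and inserts $\tau'$ as the new argument. In view of \eqref{eq:chart}, every framed Lie polynomial is given in all charts by one and the same linear combination of trees. Using normal charts, we obtain for each $P\in\cF_n$ an element $\nu(P)\in\cT_n$ such that
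\begin{equation}\label{eq:nu}
P_\cM(X_1,\ldots,X_n)(x)=\nu(P)_x(X_1,\ldots,X_n)
\end{equation}
on every manifold with connection. By Proposition \ref{prop:models}, this property determines $\nu(P)$. Hence $\nu:\cF_n\to\cT_n$ is a well-defined, linear and $S_n$-equivariant map.

\begin{lemma}\label{lem:subst}
Suppose that $P\in\cF_n$ is $\cR$-linear in $x_i$ on every manifold with connection. Then the label $i$ has order zero throughout $\nu(P)$, and $\nu(P\circ_iP')$ is obtained by substituting $\nu(P')$ for $x_i$ in $\nu(P)$. In particular, $\nu$ restricts to a morphism of operads $\cS\to\cN$.
\end{lemma}

\begin{proof}
In the datum \eqref{eq:realize}, replacing $X_i$ by the constant field $X_i(0)$ does not change the value of $P$ at $0$. The sum of the components of $\nu(P)$ with $k_i\ge1$ thus vanishes in all models, and is zero by Proposition \ref{prop:models}. The result of the substitution then satisfies \eqref{eq:nu} for $P\circ_iP'$.
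\end{proof}

For $P\in\cS_r$ with $r\ge2$, let the \emph{leading term} $\lt P\in N_r$ be the part of $\nu(P)$ with a single symbol $\gamma$. It vanishes on \emph{decomposable} elements, that is, on the span of the permuted compositions of two special polynomials of degree at least two. On constant vector fields in a chart, we have $t(a,b)=\Gamma(a,b)-\Gamma(b,a)$, and $R(a,b,c)=\Gamma'(a;b,c)-\Gamma'(b;a,c)$ up to terms quadratic in $\Gamma$. Each further covariant derivative is the ordinary derivative, up to terms with an additional factor $\Gamma$. Therefore
\begin{equation}\label{eq:leading}
\begin{aligned}
\lt\nabla^{r-2}t(\ldots;x_a,x_b)&=g_{ab}-g_{ba},\\
\lt\nabla^{r-3}R(\ldots;x_a,x_b,x_c)&=g_{bc}-g_{ac}.
\end{aligned}
\end{equation}

\begin{proposition}[compare \cite{Markl,JM}]\label{prop:normal}
The map $\nu:\cF_n\to\cT_n$ is bijective, and it restricts to an isomorphism of operads $\cS\simeq\cN$.
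\end{proposition}

\begin{proof}
We first show that $\nu(\cS)=\cN$. Modulo the elements \eqref{eq:leading}, all the $g_{ab}$ are equal. Since their sum is zero, the elements \eqref{eq:leading} span $N_r$. If the suboperad $\nu(\cS)$ contains $\cN_j$ for all $j<r$, then it contains the trees of $\cN_r$ with at least two symbols $\gamma$, and hence all of $\cN_r$. The claim follows by induction.

Next we show that $\nu$ is onto. The higher covariant derivatives $H_k\in\cF_{k+1}$ are defined by $H_0(x)=x$ and
\begin{align*}
H_k(y_1,\ldots,y_k;x)={}&y_1\rhd H_{k-1}(y_2,\ldots,y_k;x)\\
&-\sum_{j=2}^kH_{k-1}(y_2,\ldots,y_1\rhd y_j,\ldots,y_k;x).
\end{align*}
They are $\cR$-linear in the $y_j$. By \eqref{eq:chart}, the image of $H_k(y_1,\ldots,y_k;x_i)$ under $\nu$ is $\xi_{i,k}(y_1,\ldots,y_k)$ plus trees in which $i$ has order less than $k$. Given a tree $\tau\in\cT^\bk_n$, replace each symbol $\gamma_k$ by a preimage in $\cS$, and each $\xi_{i,k}(\cdots)$ by $H_k(\cdots;x_i)$. All substitutions take place in $\cR$-linear arguments. By Lemma \ref{lem:subst}, the resulting element of $\cF_n$ is mapped to $\tau$ plus trees with a smaller sum of orders. Surjectivity follows by induction on $k_1+\cdots+k_n$.

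It remains to compare dimensions. Put
\[
f(z)=\sum_{n\ge1}\dim\cF_n\frac{z^n}{n!},\qquad h(z)=\sum_{n\ge1}\dim\cT_n\frac{z^n}{n!}.
\]
Decomposing a tree at its root gives
\[
h=ze^h+\sum_{r\ge2}(r^2-r-1)\frac{h^r}{r!}=ze^h+h^2e^h-e^h+1+h,
\]
that is, $h=-\log(1-z-h^2)$. As a Lie algebra, the free framed Lie algebra is generated by the variables and by the products $P\rhd P'$. Multilinear Lie words in $r$ letters span a space of dimension $(r-1)!$, so that, coefficient by coefficient,
\[
f\le\sum_{r\ge1}\frac{(z+f^2)^r}{r}=-\log(1-z-f^2).
\]
The coefficient of $z^n$ on the right is a polynomial, with nonnegative coefficients, in the coefficients of $f$ of degree less than $n$. By induction $\dim\cF_n\le\dim\cT_n$, and the surjection $\nu$ is bijective.
\end{proof}

\begin{remark}
The series $s=\sum\dim\cS_n\,z^n/n!$ satisfies $s=z+\sum_{r\ge2}\dim N_r\,s^r/r!$, or $(1-s^2)e^s=1+z$. The first dimensions are $1,1,8,76,1064$.
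\end{remark}

\subsection{Lie monomials}

We recall a construction from \cite[Sections 4 and 5]{AEMM}. The free Lie algebra $\mathfrak g$ over $\cR$ on the module $\cV$ is a post-Lie algebra, with bracket $[.\,,.]$. In particular $y\rhd-$ is a derivation of this bracket. Moreover, $\mathfrak g$ acts on functions and on vector fields $\phi$, with
\begin{equation}\label{eq:postlie}
[u,v]\rhd\phi=u\rhd(v\rhd\phi)-(u\rhd v)\rhd\phi-v\rhd(u\rhd\phi)+(v\rhd u)\rhd\phi.
\end{equation}
For an iterated bracket $\alpha(X)$ of a list $X$ of vector fields, the tensors $t_\alpha$ and $R_\alpha$ are defined by
\begin{equation}\label{eq:talpha}
\alpha(X)\rhd\phi=-t_\alpha(X)\rhd\phi+R_\alpha(X,\phi),
\end{equation}
where the last term is absent when $\phi$ is a function. The monomial $[x_1,x_2]$ gives $t$ and $R$.

Let $\alpha(y,X)=[y,\beta(X)]$ with $\beta$ of degree at least two, and put $T=t_\beta(X)$. Applying \eqref{eq:talpha} for $\beta$ to the four terms of \eqref{eq:postlie} yields
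\begin{align*}
\alpha(y,X)\rhd\phi={}&\nabla R_\beta(y;X,\phi)-R(y,T,\phi)\\
&+\big(t_\beta(y\rhd X)-[y,T]_J-T\rhd y+R_\beta(X,y)\big)\rhd\phi.
\end{align*}
Here $y$ acts on the list $X$ by the Leibniz rule, and the first two terms are absent for functions. We recover the recursion which underlies \cite[Section 5.4]{AEMM}, in the form
\begin{equation}\label{eq:rec}
\begin{aligned}
t_\alpha(y,X)&=\nabla t_\beta(y;X)-R_\beta(X,y)-t\big(y,t_\beta(X)\big),\\
R_\alpha(y,X,z)&=\nabla R_\beta(y;X,z)-R\big(y,t_\beta(X),z\big).
\end{aligned}
\end{equation}
For right-normed monomials, these formulas define $t_\alpha$ and $R_\alpha$ as elements of $\cS$.

Let $I$ be a finite set of indices, let $a=\min I$ and $b\in I\setminus\{a\}$, and let $i_1<\cdots<i_k$ be the other elements of $I$. Put
\[
\alpha(I,b)=[x_{i_1},[\ldots,[x_{i_k},[x_a,x_b]]\ldots]].
\]
Let $\mathcal B_r\subset\cS_r$ consist of the $r-1$ elements $t_{\alpha(I,b)}$ with $I=\{1,\ldots,r\}$, and of the $r(r-2)$ elements $R_{\alpha(I,b)}(\ldots,x_c)$ with $1\le c\le r$ and $I=\{1,\ldots,r\}\setminus\{c\}$.

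\begin{proposition}\label{prop:lie}
For each $r\ge2$, the family $\mathcal B_r$ is a basis of $\cS_r$ modulo decomposable elements. In particular, these families generate the free operad $\cS$ without the use of $\nabla$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:normal}, the leading term identifies the quotient in question with $N_r$. The operator $\nabla$ preserves decomposable elements, so \eqref{eq:leading} and \eqref{eq:rec} give by induction
\begin{align*}
\lt R_{\alpha(I,b)}(\ldots,x_c)&=g_{bc}-g_{ac},\\
\lt t_{\alpha(I,b)}&=g_{1b}-g_{b1}-\sum_{c\ne1,b}(g_{bc}-g_{1c}).
\end{align*}
Modulo the first family, $g_{bc}$ depends only on $c$. Call its class $g_c$. The second family then becomes $g_b-g_1$. Modulo both families all the $g_{ab}$ are equal, hence zero. These $r^2-r-1$ leading terms therefore span $N_r$, and form a basis of it.
\end{proof}

\subsection{Gavrilov's conjecture for a given connection}

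Let $\pi_0:\cT_n\to\cN_n$ be the projection onto the component of order $\mathbf 0$. By Proposition \ref{prop:normal},
\[
\Pi=\nu^{-1}\circ\pi_0\circ\nu
\]
is a projection of $\cF_n$ onto $\cS_n$. For instance, $\Pi(x_1\rhd x_2)=\frac12t(x_1,x_2)$ and $\Pi[x_1,x_2]_J=0$.

\begin{theorem}\label{thm:single}
For every manifold $\cM$ and every affine connection on it,
\[
\cF(\cV)\cap\cP_\cR(\cV)=\cS(\cV).
\]
More precisely, if $P\in\cF_n$ and $P_\cM$ is geometrically special, then $P_\cM=(\Pi P)_\cM$.
\end{theorem}

\begin{proof}
Fix $x\in\cM$ and $X=(X_1,\ldots,X_n)\in\cV^n$. Choose vector fields $\widetilde X_i$ which are constant near $x$ in the normal chart centred at $x$, with $\widetilde X_i(x)=X_i(x)$. Every tree of nonzero order vanishes on $\widetilde X$ at $x$. Since both $P_\cM$ and $(\Pi P)_\cM$ are tensors, \eqref{eq:nu} gives
\begin{align*}
P_\cM(X)(x)&=P_\cM(\widetilde X)(x)=\nu(P)_x(\widetilde X)\\
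&=\nu(\Pi P)_x(\widetilde X)=(\Pi P)_\cM(\widetilde X)(x)=(\Pi P)_\cM(X)(x).\qedhere
\end{align*}
\end{proof}

Polynomials of Lie type belong to $\cF(\cV)\cap\cP_\cR(\cV)$, so Theorem \ref{thm:single} contains the equality $\cP_{\rm Lie}(\cV)=\cS(\cV)$ of \cite{AEMM}.

\begin{remark}\label{rmk:nonlinear}
Multilinearity plays no role in this proof. By a framed Lie polynomial (resp.\ special polynomial) of degree $n$ in $p$ variables we mean a sum of terms $P(x_{i_1},\ldots,x_{i_n})$ with $P\in\cF_n$ (resp.\ $P\in\cS_n$) and $1\le i_j\le p$. Call a map $\cV^p\to\cV$ \emph{pointwise} if its value at each point depends only on the values of its arguments at that point. The same argument shows that a framed Lie polynomial which is pointwise on $\cM$ is unchanged on $\cM$ when each $P$ is replaced by $\Pi P$.
\end{remark}

\subsection{The optimal range of dimensions}

Theorem \ref{thm:single} leaves open whether $P$ itself is special, since $P-\Pi P$ might be a nonzero polynomial which vanishes on $\cM$. The answer depends on the dimension in the following way.

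\begin{theorem}\label{thm:dimension}
Let $\cM$ be a manifold of dimension $m\ge1$, and let $n\ge1$.
\begin{enumerate}
\item[(i)] Zero is the only element of $\cF_n$ which vanishes for all connections on $\cM$ if and only if $m\ge n$.
\item[(ii)] The elements of $\cS_n$ are the only elements of $\cF_n$ which are geometrically special for all connections on $\cM$ if and only if $m\ge n-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $P$ vanishes for all connections on $\cM$, then $\nu(P)$ vanishes in all models of dimension $m$. By Propositions \ref{prop:models} and \ref{prop:normal}, we get $P=0$ when $m\ge n$, and $P\in\cS_n$ when $m\ge n-1$. Now suppose that $m\ge n-1$ and that $P$ is geometrically special for all connections on $\cM$. By Theorem \ref{thm:single}, $P-\Pi P$ vanishes for all of them. It thus belongs to $\cS_n$, and so does $P$.

For the converse statements, consider for $n\ge2$ the special polynomial
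\[
W_n=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\;t\big(\cdots t\big(t(x_{\sigma(1)},x_{\sigma(2)}),x_{\sigma(3)}\big)\cdots,x_{\sigma(n)}\big).
\]
We have $\nu(t)=2\gamma_0$, and the only relation on $\gamma_0$ is skew-symmetry. Two different terms of the sum give proportional trees only if they differ by the exchange of $\sigma(1)$ and $\sigma(2)$, and in that case they are equal. Hence $\nu(W_n)\ne0$. If $m<n$, the alternating tensor $W_n$ vanishes on $\cM$, which completes the proof of (i). If $m<n-1$, then
\[
W_{n-1}(x_1,\ldots,x_{n-1})\rhd x_n
\]
vanishes on $\cM$, and is in particular geometrically special. Its image under $\nu$ has the nonzero component $\xi_{n,1}\big(\nu(W_{n-1})\big)$, so it does not belong to $\cS_n$.
\end{proof}

\section{Affine maps}\label{sec:affine}

\subsection{Functorial operations}

A smooth map $\varphi:(\cM,\nabla)\to(\widetilde\cM,\widetilde\nabla)$ is \emph{affine} if its differential commutes with parallel transport. In charts, this means
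\begin{equation}\label{eq:affine}
\varphi''(a,b)+\widetilde\Gamma_{\varphi(y)}(\varphi'a,\varphi'b)=\varphi'\,\Gamma_y(a,b).
\end{equation}
The two manifolds may have different dimensions. Vector fields $X$ and $\widetilde X$ are \emph{$\varphi$-related} if $d\varphi\circ X=\widetilde X\circ\varphi$.

\begin{definition}
A \emph{functorial operation} in $p$ variables assigns to each manifold with connection a map of sets $\omega_\cM:\cV^p\to\cV$, in such a way that $\varphi$-related arguments have $\varphi$-related values for every affine map $\varphi$. It is \emph{homogeneous of degree $n$}, where $n\ge1$ is an integer, if $\omega_\cM(\lambda X_1,\ldots,\lambda X_p)=\lambda^n\omega_\cM(X_1,\ldots,X_p)$ for all $\lambda>0$.
\end{definition}

\begin{theorem}\label{thm:affine}
The homogeneous functorial operations of degree $n$ are exactly the framed Lie polynomials of degree $n$. The pointwise ones are exactly the special polynomials of degree $n$.

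In particular, the operad of multilinear functorial operations is isomorphic to $\cF$, and its suboperad of geometrically special operations is isomorphic to $\cS$.
\end{theorem}

\begin{proof}
By \eqref{eq:chart} and \eqref{eq:affine}, the operations $\rhd$ and $[.\,,.]_J$ are functorial, and hence so are all framed Lie polynomials. Conversely, let $\omega$ be functorial and homogeneous of degree $n$. For a datum $D=(\Gamma,X)$ defined on a whole vector space $E$, put
\[
\Phi(D)=\omega_{(E,\Gamma)}(X_1,\ldots,X_p)(0)\in E.
\]
We say that a linear map $L$ \emph{relates} $D$ to $\widetilde D$ if $L\Gamma_y(a,b)=\widetilde\Gamma_{Ly}(La,Lb)$ and $LX_i(y)=\widetilde X_i(Ly)$. In that case $L\Phi(D)=\Phi(\widetilde D)$.

\smallskip
\emph{Step 1: smooth dependence on parameters.} Let $D_s=(\Gamma_s,X_s)$, $s\in\RR^q$, be data on $E$ which are jointly smooth in $(y,s)$. On $E\times\RR^q$, consider the Christoffel symbol and the vector fields whose values at $(y,s)$ are
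\[
\big((a,a'),(b,b')\big)\mapsto\big(\Gamma_{s,y}(a,b),0\big),\qquad \big(X_{s,i}(y),0\big).
\]
Each inclusion $y\mapsto(y,s)$ is affine and relates the corresponding vector fields. Hence $(\Phi(D_s),0)$ is the value at $(0,s)$ of one smooth vector field on $E\times\RR^q$. Thus $\Phi(D_s)$ is smooth in $s$.

\smallskip
\emph{Step 2: finite order.} We use a scaling argument of a kind which is standard for natural operators \cite{Epstein,KMS}. For $\varepsilon\in\RR$, define $D^\varepsilon$ by $\Gamma^\varepsilon_y=\varepsilon\Gamma_{\varepsilon y}$ and $X_i^\varepsilon(y)=X_i(\varepsilon y)$. Multiplication by $\varepsilon$ relates $D^\varepsilon$ to $(\Gamma,\varepsilon X)$, so that
\[
\Phi(D^\varepsilon)=\varepsilon^{n-1}\Phi(D)\qquad(\varepsilon>0).
\]
Let $\overline D$ be the Taylor polynomial of $D$ of degree $n-1$ at $0$. By Taylor's formula with integral remainder, $D^\varepsilon=\overline D{}^\varepsilon+\varepsilon^nC_\varepsilon$, where the datum $C_\varepsilon$ is jointly smooth in $(y,\varepsilon)\in E\times\RR$. By Step 1, the function $\psi(\varepsilon,s)=\Phi(\overline D{}^\varepsilon+sC_\varepsilon)$ is smooth on $\RR^2$. As $\varepsilon\to0^+$, we obtain
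\[
\varepsilon^{n-1}\big(\Phi(D)-\Phi(\overline D)\big)=\psi(\varepsilon,\varepsilon^n)-\psi(\varepsilon,0)=O(\varepsilon^n).
\]
Therefore $\Phi(D)=\Phi(\overline D)$.

\smallskip
\emph{Step 3: extension of scalars.} Let $D$ be a polynomial datum on $E$, let $z$ be an indeterminate, and put $\widehat E=Ez\oplus\cdots\oplus Ez^n$. For $y,a,b\in\widehat E$, the expressions
\[
\Gamma_{y(z)}\big(a(z),b(z)\big),\qquad zX_i\big(y(z)\big)
\]
are $E$-valued polynomials divisible by $z$. Their remainders modulo
\[
z(z-s)(z-2s)\cdots(z-ns)
\]
belong to $\widehat E$. They define a datum $\widehat D_s$ on $\widehat E$ which is polynomial in $(y,s)$. For $s>0$ and $1\le j\le n$, evaluation at $z=js$ relates $\widehat D_s$ to $(\Gamma,jsX)$. The polynomial $\Phi(\widehat D_s)$ thus takes the value $(js)^n\Phi(D)$ at $js$. These $n$ values determine an element of $\widehat E$, so $\Phi(\widehat D_s)=z^n\Phi(D)$. By Step 1 we may let $s$ tend to zero:
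\begin{equation}\label{eq:scalars}
\Phi(\widehat D_0)=z^n\Phi(D).
\end{equation}

\smallskip
\emph{Step 4: a universal datum.} Let $U$ be the finite-dimensional space spanned by the trees of degree at most $n$ with labels in $\{1,\ldots,p\}$. Relation \eqref{eq:normal} is not imposed here. The symbols $\gamma_k$ and $\xi_{i,k}$ act on $U$, trees of degree greater than $n$ being set to zero. Formula \eqref{eq:realize} then defines a polynomial datum $D^U$ on $U$. Let $Q$ be the component of degree $n$ of $\Phi(D^U)\in U$.

For a polynomial datum $D$ on $E$, define $L:U\to\widehat E$ by $L\tau=z^{\deg\tau}\,\tau[D](0)$. Modulo $z^{n+1}$, we have
\begin{align*}
L\gamma_k(u_1,\ldots,u_{k+2})&=\Gamma^{(k)}(0)(Lu_1,\ldots,Lu_{k+2}),\\
L\xi_{i,k}(u_1,\ldots,u_k)&=zX_i^{(k)}(0)(Lu_1,\ldots,Lu_k).
\end{align*}
Hence $L$ relates $D^U$ to $\widehat D_0$, and $L\Phi(D^U)=z^n\Phi(D)$ by \eqref{eq:scalars}. Taking the coefficient of $z^n$ gives
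\begin{equation}\label{eq:universal}
\Phi(D)=Q[D](0).
\end{equation}
Both sides are unchanged when $D$ is replaced by $\overline D$, by Step 2 and Subsection \ref{ssec:trees}. So \eqref{eq:universal} holds for all smooth data.

\smallskip
\emph{Step 5: return to manifolds.} Given $x\in\cM$, choose a diffeomorphism from $T_x\cM$ onto an open neighbourhood of $x$ which agrees with $\exp_x$ near $0$. The connection and the vector fields pull back to a normal datum $D$, for which this diffeomorphism is an affine map into $\cM$. Hence
\[
\omega_\cM(X_1,\ldots,X_p)(x)=\Phi(D)=Q[D](0).
\]
Each tree occurring in $Q$ comes from a tree of $\cT_n$ by a map of labels $\{1,\ldots,n\}\to\{1,\ldots,p\}$. Since $\nu$ is onto, \eqref{eq:nu} shows that $\omega$ is a framed Lie polynomial of degree $n$. If $\omega$ is pointwise, it is special by Remark \ref{rmk:nonlinear}.

Finally, suppose that $\omega$ is multilinear in $n$ variables. Rescaling the variables separately shows that only the multilinear terms of this polynomial are needed. The resulting element of $\cF_n$ is unique by Theorem \ref{thm:dimension}(i).
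\end{proof}

\subsection{The double exponential and related maps}

Theorem \ref{thm:affine} applies to geometric constructions without any computation of their expansions.

\begin{corollary}\label{cor:taylor}
Suppose that each manifold with connection is given a smooth fibre-preserving map $q$ from a neighbourhood of the zero section of $(T\cM)^{\oplus p}$ to $T\cM$. Suppose that
\[
d\varphi\big(q_x(v_1,\ldots,v_p)\big)=q_{\varphi(x)}(d\varphi\,v_1,\ldots,d\varphi\,v_p)
\]
for every affine map $\varphi$, every point $x$ and all sufficiently small $v_i\in T_x\cM$. Then, for each $n\ge1$, the term of degree $n$ in the Taylor series of $q_x$ at $0$ is given by a special polynomial which does not depend on $\cM$, $\nabla$ or $x$.
\end{corollary}

\begin{proof}
This term depends smoothly on $x$ and commutes with $d\varphi$. It therefore defines a pointwise functorial operation, homogeneous of degree $n$.
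\end{proof}

\begin{example}
Gavrilov's double exponential is defined for small $v,w\in T_x\cM$ by $\exp_xq_x(v,w)=\exp_yW$, where $y=\exp_xv$ and $W$ is the parallel transport of $w$ along the geodesic from $x$ to $y$. Affine maps commute with exponential maps and with parallel transport, so Corollary \ref{cor:taylor} applies. This argument uses none of the explicit descriptions of $q$ in \cite{G06,G07,AEMM}. It applies equally to iterated exponentials and to the holonomy of small geodesic polygons.
\end{example}

\section*{Conclusion}

Special polynomials now have two characterisations. On a given manifold with connection they are the tensorial framed Lie polynomials, and on all manifolds at once they are the vector-valued tensors which commute with affine maps. The first identities of $\rhd$ and $[.\,,.]_J$ which are specific to dimension $m$ occur in degree $m+1$. We have not determined a set of generators for these identities. Nor do our arguments give the optimal range of dimensions for the natural operators with traces studied in \cite{Markl,JM}.

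\appendix

\section{Proof of Lemma \ref{lem:colour}}\label{app:proof}

The case $m=1$ is clear, so let $m\ge2$. We view a monomial as a planar rooted tree, whose leaves are the variables and whose vertices are the occurrences of operation symbols. Each leaf or vertex $u$ has one output edge, and the \emph{path of $u$} leads from $u$ to the root. We say that $x_i$ \emph{feeds} the edges and the vertices on its path. Let $d_i(\sigma)$ be the number of vertices on the path of $x_i$ in the monomial $\sigma$.

\smallskip
\emph{Choice of a monomial.} If $A$ occurs in $F$, call a monomial of $F$ \emph{admissible} when $x_1$ feeds $A$ in it. After renumbering the variables, such a monomial exists. If $A$ does not occur, call all monomials of $F$ admissible. Choose an admissible monomial $\tau$ for which $(d_1(\tau),\ldots,d_m(\tau))$ is lexicographically maximal.

\smallskip
\emph{A colouring of $\tau$.} Give the colour $i$ to the output of $x_i$, and the colour $1$ to the output of $A$. At a vertex $v$ of arity at least two, let $x_i$ be the variable of smallest index which feeds $v$. Choose an input of $v$ which is not fed by $x_i$, and give its colour to the output of $v$.

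An edge of colour $c$ is always fed by $x_c$, so the inputs of a vertex have distinct colours. We obtain three properties.
\begin{enumerate}
\item[(a)] No vertex other than $A$ has an output of colour $1$.
\item[(b)] A vertex whose output has colour $c\ne1$ has exactly one input of colour $c$.
\item[(c)] Let $x_i$ be the variable of smallest index which feeds a vertex $v$. If the input of $v$ fed by $x_i$ has colour $c\neq1$, then the output of $v$ does not have colour $c$.
\end{enumerate}

\smallskip
\emph{The operations.} Attach a real parameter $z_v$ to each vertex $v$ of $\tau$, and let $c(v)$ be the colour of its output. For each symbol $g$, including $A$, put
\[
g(e_{c_1},\ldots,e_{c_r})=\sum_vz_v\,e_{c(v)},
\]
where $v$ runs over the vertices of $\tau$ with symbol $g$ and input colours $(c_1,\ldots,c_r)$.

A \emph{matching} of a monomial $\sigma$ consists of a colouring of its edges and a bijection from its vertices onto those of $\tau$. We require that the output of $x_i$ has colour $i$, and that corresponding vertices have the same symbol, the same ordered input colours and the same output colour. The coefficient of $\prod_vz_v$ in $\sigma(e_1,\ldots,e_m)$ is a sum of basis vectors, one for each matching of $\sigma$. It is nonzero for $\sigma=\tau$. We shall show that no other monomial of $F$ has a matching. Then $F(e_1,\ldots,e_m)$ is a nonzero polynomial in the $z_v$, and the lemma follows.

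\smallskip
\emph{Good edges.} Let $\sigma$ be a monomial of $F$ with a matching, and identify its vertices with those of $\tau$. Properties (a) and (b) also hold in $\sigma$. By (b), the edges of $\sigma$ of a given colour $c\ne1$ form an initial segment of the path of $x_c$.

Let $e$ be an edge of $\tau$ going from a leaf or vertex $u$ to the $j$-th input of a vertex $v$. Call $e$ \emph{good} if the path of $u$ in $\sigma$ passes through the $j$-th input of $v$. If $e$ has colour $c\ne1$, then in $\sigma$ the output of $u$ and the $j$-th input of $v$ both lie on the segment of colour $c$. Comparing their positions gives:
\begin{enumerate}
\item[(d)] If $e$ has colour $c\ne1$ and is not good, then $u$ lies on the path of $v$ in $\sigma$, and the output of $v$ has colour $c$.
\end{enumerate}

We claim that $e$ is always good when it has colour $1$. If $A$ does not occur, this holds because the output of $x_1$ is the only edge of colour $1$ in both monomials. If $A$ occurs, both monomials have exactly two such edges, the outputs of $x_1$ and of $A$. Let $v_1,\ldots,v_q=A$ be the first vertices on the path of $x_1$ in $\tau$. The edges between them are good by (a), (c) and (d). Hence $A$ lies on the path of $v_1$ in $\sigma$, possibly as $v_1$ itself, and the output of $A$ cannot enter $v_1$. In $\sigma$, the input of $v_1$ of colour $1$ is therefore the output of $x_1$. If the output of $A$ enters a vertex $w$ in $\tau$, then $w\ne v_1$. The input of $w$ of colour $1$ in $\sigma$ must then be the remaining edge of that colour, namely the output of $A$. This proves the claim.

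\smallskip
\emph{End of the proof.} We show by induction on $i$ that the path of $x_i$ is the same in $\sigma$ and in $\tau$: it visits the same vertices, in the same order and through the same inputs. Let $Z$ be the set of vertices fed by at least one of $x_1,\ldots,x_{i-1}$. By the induction hypothesis, this set is the same in both monomials. It contains all the vertices on the path of any of its elements.

Let $e$ be an edge from $u$ to $v$ on the path of $x_i$ in $\tau$. If its colour is $1$, it is good. Otherwise there are three cases.
\begin{itemize}
\item If $u\in Z$, then $e$ is good by the induction hypothesis.
\item If $u\notin Z$ and $v\in Z$, then $u$ is not on the path of $v$ in $\sigma$, so $e$ is good by (d).
\item If $v\notin Z$, then $x_i$ is the variable of smallest index which feeds $v$ in $\tau$, so $e$ is good by (c) and (d).
\end{itemize}
The path of $x_i$ in $\sigma$ thus passes, in order, through all the inputs which it visits in $\tau$. For $i=1$, this shows that $\sigma$ is admissible. For every $i$, it gives $d_i(\sigma)\ge d_i(\tau)$, while $d_j(\sigma)=d_j(\tau)$ for $j<i$. The maximality of $\tau$ forces $d_i(\sigma)=d_i(\tau)$, and the two paths coincide. This completes the induction. Every edge lies on the path of some variable, so $\sigma=\tau$.\qed

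\end{document}
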